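\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{exampleA}{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\bfa}{\mathbf a}
\newcommand{\bfe}{\mathbf e}
\newcommand{\GL}{\mathrm{GL}}

\begin{document}

\title[The basis theorem for multigraded Betti diagrams]
{A short proof of the basis theorem for multigraded Betti diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 13D02; Secondary: 05E05.}

\begin{abstract}
G.~Fl{\o}ystad showed that the twists of a single Betti diagram, coming
from an equivariant resolution, form a basis for the lattice of pure
solutions of the multigraded Herzog--K\"uhl equations of a given type.
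We give a short proof. The main point is that certain Schur polynomials
have no common factor. We deduce this from the classical Herzog--K\"uhl
equations, by adding one variable and counting the multiplicity of a root.
\end{abstract}

\maketitle

\section*{Introduction}

Pure resolutions are the building blocks in the description of Betti
diagrams conjectured by M.~Boij and J.~S\"oderberg \cite{BS} and
established in \cite{EFW} and \cite{ES}. Over $S=\kk[x_1,\ldots,x_n]$,
with $\kk$ of characteristic $0$, D.~Eisenbud, G.~Fl{\o}ystad and
J.~Weyman \cite{EFW} found a $\GL(n)$-equivariant pure resolution
$E(\bfe)$ of an artinian module for each sequence
$\bfe=(e_1,\ldots,e_n)$ of positive differences between the degrees.

Being equivariant, $E(\bfe)$ has a $\ZZ^n$-graded Betti diagram $\beta$.
Let $L(\bfe)$ be the rational span of the diagrams of all $\ZZ^n$-graded
artinian modules whose resolutions are pure in the total degree, with
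differences $\bfe$. When $\gcd(e_1,\ldots,e_n)=1$, the main result of
\cite{Fl} reads as follows.

\begin{theoremA}[Fl{\o}ystad]
The integral points of $L(\bfe)$ are freely generated, as an abelian group,
by the twists $\beta(\bfa)$, $\bfa\in\ZZ^n$. This determines $\beta$
up to sign and twist.
\end{theoremA}

We give a new proof, for arbitrary $\bfe$ and in the stronger numerical
form also found in \cite{Fl}; see Theorems \ref{ThmBasis} and
\ref{ThmModules}. The multigraded Herzog--K\"uhl equations amount to $n$
linear equations in $n+1$ Laurent polynomials. So everything comes down to
showing that the Schur polynomials $s_0,\ldots,s_n$ encoding $\beta$ have
no common factor. The method can be seen already in two variables.

\begin{exampleA}
For $\bfe=(2,3)$ the polynomials are
\[ s_0=t_1^2+t_1t_2+t_2^2,\qquad s_1=t_1^4+t_1^3t_2+\cdots+t_2^4,\qquad
   s_2=t_1^3t_2^3(t_1+t_2). \]
They combine to a Schur polynomial $\sigma=s_{(3,2,0)}$ in one more variable:
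\[ t_0^5s_0-t_0^3s_1+s_2=(t_0-t_1)(t_0-t_2)\,\sigma(t_0,t_1,t_2). \]
A common irreducible factor $p(t_1,t_2)$ would divide $\sigma$, and by
symmetry so would $p(t_0,t_1)\,p(t_0,t_2)$. Hence $p(x,1)^2$ would divide
$\sigma(x,1,1)$, and $3x^5-5x^3+2$ would have a double root besides
$x=1$. The classical Herzog--K\"uhl equations forbid this.
\end{exampleA}

For general $n$ the argument is the same, with a root of multiplicity $n$.
It involves no induction, and a common divisor of the $e_i$ needs no
separate treatment. About Schur polynomials we use only that they are
quotients of two determinants and that they do not vanish at
$(1,\ldots,1)$.

\medskip
The proof in \cite{Fl} has two parts. Coprimality is obtained in
\cite[Section 2]{Fl} from seven lemmas and an induction on the extreme
coefficients of Schur polynomials. That the solutions form a cyclic module
is shown in \cite[Section 3]{Fl} by a descent on a well-ordered valuation.
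Coprimality can also be derived from the irreducibility theorem for Schur
polynomials of R.~Dvornicich and U.~Zannier \cite{DZ}, see also
C.~S.~Rajan \cite{Ra}. This is how R.~Fr\"oberg and B.~Shapiro
\cite[Section 2]{FS} show that the common zeros have codimension two, but
it rests on a considerably harder result. More general rank loci of this
kind are studied by monodromy methods in \cite{Li}. We use none of these
results.

Several of our ingredients are known. The matrix whose minors give the
$s_i$ is written down in \cite[Lemma 1.1]{Fl}, and S.~Sam and Weyman
\cite[Section 4]{SW} treat equivariant Herzog--K\"uhl equations as a linear
system over a field of rational functions. Expanding the determinant along
a row and permuting the variables in an irreducible factor are devices
used in \cite{Ra}. The Vandermonde computation in Lemma \ref{LemRoot} is
that of J.~Herzog and M.~K\"uhl \cite{HK}, and of G.~Haj\'os's bound
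\cite{Ha} for multiple roots of polynomials with few terms. What we
believe to be new is the step which turns a common factor of the $s_i$
into an $n$-fold root of a polynomial in one variable.

\medskip
Section \ref{SecSetup} fixes notation and states the two theorems.
Section \ref{SecSchur} proves coprimality, and Section \ref{SecHK} deduces
the theorems from it.

\section{Multigraded Betti diagrams and their linear span}\label{SecSetup}

\subsection{Diagrams as tuples of Laurent polynomials}

Fix positive integers $\bfe=(e_1,\ldots,e_n)$. Let $r$ be their greatest
common divisor, write $\bfe=r\bfe'$, and put
\[ c_i=e_{i+1}+\cdots+e_n,\qquad i=0,\ldots,n. \]
Thus $c_0>c_1>\cdots>c_n=0$ and $\gcd(c_0,\ldots,c_n)=r$. Let
$R=\ZZ[t_1^{\pm1},\ldots,t_n^{\pm1}]$ and $R_\QQ=R\otimes\QQ$.

A \emph{diagram} is a finitely supported family of rational numbers
$\beta_{i,\bfa}$, with $0\le i\le n$ and $\bfa\in\ZZ^n$. We identify it
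with the tuple $B=(B_0,\ldots,B_n)\in R_\QQ^{n+1}$, where
$B_i=\sum_\bfa\beta_{i,\bfa}t^\bfa$. The integral diagrams are then the
elements of $R^{n+1}$, and the twists of $B$ are the tuples $t^\bfa B$.
We call $B$ \emph{pure of type} $\bfe$ if, for some integer $d$, each $B_i$
is homogeneous of degree $d-c_i$. Consecutive degrees then differ by
$e_1,\ldots,e_n$.

Let $\kk$ be any field. The Betti diagram $B$ of a finitely generated
$\ZZ^n$-graded artinian $S$-module satisfies the \emph{multigraded
Herzog--K\"uhl equations}
\begin{equation}\label{EqHK}
 \sum_{i=0}^n(-1)^iB_i\big|_{t_k=1}=0,\qquad k=1,\ldots,n,
\end{equation}
because $\sum(-1)^iB_i$ is the product of $\prod_k(1-t_k)$ with the Hilbert
series of the module, which is a Laurent polynomial. Let $L'(\bfe)$ be the
$\QQ$-span of the diagrams that are pure of type $\bfe$ and satisfy
\eqref{EqHK}. Let $L(\bfe)\subseteq L'(\bfe)$ be the span of those among
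them that are Betti diagrams of artinian modules. Only $L(\bfe)$ involves
the field $\kk$.

\subsection{The equivariant diagram}

For a partition $\lambda=(\lambda_1,\ldots,\lambda_n)$, the character of
the Schur module $S_\lambda$ is the Schur polynomial
\begin{equation}\label{EqSchur}
 s_\lambda=\frac{\det\bigl(t_k^{\lambda_j+n-j}\bigr)}{\prod_{k<l}(t_k-t_l)},
\end{equation}
see \cite{FH}. It is symmetric and homogeneous, has integer coefficients,
and satisfies $s_\lambda(1,\ldots,1)=\dim S_\lambda>0$. Define partitions
$\alpha(\bfe,i)$, for $i=0,\ldots,n$, by
\[ \alpha(\bfe,i)+(n-1,\ldots,1,0)=(c_0,\ldots,c_{i-1},c_{i+1},\ldots,c_n). \]
The theorem of \cite{EFW} says that in characteristic $0$ there is an
artinian module with an equivariant minimal free resolution $E(\bfe)$ whose
$i$th term is $S\otimes S_{\alpha(\bfe,i)}$.

Substituting $x_k^r$ for each $x_k$ in $E(\bfe')$ gives a complex
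$E(\bfe')^{(r)}$. Its diagram $s=(s_0,\ldots,s_n)$ is, by \eqref{EqSchur},
\begin{equation}\label{EqMinors}
 s_i=s_{\alpha(\bfe',i)}(t_1^r,\ldots,t_n^r)
 =\frac{\Delta_i}{\prod_{1\le k<l\le n}(t_k^r-t_l^r)},\qquad
 \Delta_i=\det\bigl(t_k^{c_j}\bigr)_{1\le k\le n,\ j\ne i}.
\end{equation}
We take \eqref{EqMinors} as the definition of $s$, whatever the field. The
degree of $\Delta_i$ is $\sum_jc_j-c_i$, so $s$ is pure of type $\bfe$.

\subsection{The main theorems}

These are Theorems 1.2 and 1.4 of \cite{Fl}.

\begin{theorem}\label{ThmBasis}
The twists $t^\bfa s$, $\bfa\in\ZZ^n$, are a $\ZZ$-basis of the lattice
$L'(\bfe)\cap R^{n+1}$ and a $\QQ$-basis of $L'(\bfe)$. The only diagrams
whose twists are a basis of this lattice are the $\pm t^\bfa s$.
\end{theorem}

\begin{theorem}\label{ThmModules}
There is an ideal $I\subseteq R_\QQ$ with $L(\bfe)=I\cdot s$. If
$\operatorname{char}\kk=0$ or $n=2$, then $L(\bfe)=L'(\bfe)$.
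\end{theorem}

\section{Coprimality of the Schur polynomials}\label{SecSchur}

\subsection{One more variable}

Introduce a variable $t_0$ and let
\[ \sigma(t_0,\ldots,t_n)=
 \frac{\det\bigl(t_k^{c_j}\bigr)_{0\le k,j\le n}}
      {\prod_{0\le k<l\le n}(t_k^r-t_l^r)}. \]
By \eqref{EqSchur} this is a Schur polynomial in $t_0^r,\ldots,t_n^r$.
Expanding the determinant along the row of $t_0$ gives
\begin{equation}\label{EqKey}
 \sum_{i=0}^n(-1)^i\,t_0^{c_i}s_i=\sigma\cdot\prod_{k=1}^n(t_0^r-t_k^r).
\end{equation}
Put $h(x)=\sigma(x,1,\ldots,1)$ and $\beta_i=s_i(1,\ldots,1)>0$. Then
\eqref{EqKey} specialises to
\begin{equation}\label{EqLine}
 \sum_{i=0}^n(-1)^i\beta_i\,x^{c_i}=h(x)\,(x^r-1)^n.
\end{equation}
From $\beta_n\ne0$ we get $h(0)\ne0$, and from $\beta_0\neq0$ we get
$\deg h=c_0-nr=\deg_{t_0}\sigma$.

\begin{lemma}\label{LemRoot}
Every complex root of $h$ has multiplicity less than $n$.
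\end{lemma}

\begin{proof}
Suppose $u$ is a root of multiplicity at least $n$. Then \eqref{EqLine}
vanishes to order at least $n$ both at $1$ and at $u$. Applying
$(x\frac{d}{dx})^m$, we see that the vectors $(\beta_i)$ and
$(\beta_iu^{c_i})$ both solve the classical Herzog--K\"uhl equations
\[ \sum_{i=0}^n(-1)^ic_i^{\,m}\,y_i=0,\qquad m=0,\ldots,n-1. \]
The $c_i$ are distinct, so this Vandermonde system has rank $n$ and the two
vectors are proportional. Since $c_n=0$ and $\beta_n\ne0$, they are equal.
So $u^{c_i}=1$ for all $i$, and therefore $u^r=1$. But $h$ is a polynomial
in $x^r$, so $h(u)=h(1)=\sigma(1,\ldots,1)>0$, a contradiction.
\end{proof}

\subsection{Common factors}

\begin{theorem}\label{ThmCoprime}
The polynomials $s_0,\ldots,s_n$ have no common irreducible factor in
$\ZZ[t_1,\ldots,t_n]$.
\end{theorem}

\begin{proof}
Let $p$ be such a factor. It is not constant, since it divides $\Delta_0$,
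whose nonzero coefficients are $\pm1$. It divides the left side of
\eqref{EqKey}. It does not divide $\prod_k(t_0^r-t_k^r)$, which is monic in
$t_0$. Hence $p$ divides $\sigma$.

Exchange $t_0$ with a variable occurring in $p$. As $\sigma$ is symmetric,
we obtain an irreducible factor $q$ of $\sigma$ which involves $t_0$ and
exactly $j<n$ of the variables $t_1,\ldots,t_n$. We have $j\geq1$.
Otherwise $q$, being a factor of a homogeneous polynomial, would be
$\pm t_0$, contrary to $h(0)\ne0$.

Now permute $t_1,\ldots,t_n$ in $q$. This yields $\binom nj\ge n$
irreducible factors of $\sigma$ involving different sets of variables, so
their product divides $\sigma$. At $(x,1,\ldots,1)$ they all specialise to
the same polynomial. Therefore
\[ q(x,1,\ldots,1)^n\ \text{ divides }\ h(x). \]
This specialisation preserves the degree of $\sigma$ in $t_0$, hence that
of each factor of $\sigma$. So $q(x,1,\ldots,1)$ is not constant, and any
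of its roots contradicts Lemma \ref{LemRoot}.
\end{proof}

\section{The solutions of the Herzog--K\"uhl equations}\label{SecHK}

\subsection{The lattice of solutions}

\begin{proof}[Proof of Theorem \ref{ThmBasis}]
Let $B$ be pure of type $\bfe$, with $\deg B_i=d-c_i$. In \eqref{EqHK}
replace $t_l$ by $t_l/t_k$ for all $l\ne k$, and multiply by $t_k^d$. By
homogeneity the result is
\begin{equation}\label{EqLinear}
 \sum_{i=0}^n(-1)^i\,t_k^{c_i}B_i=0,\qquad k=1,\ldots,n.
\end{equation}
Conversely, setting $t_k=1$ in \eqref{EqLinear} gives back \eqref{EqHK}.
Thus every element of $L'(\bfe)$ solves \eqref{EqLinear}. Setting $t_0=t_k$
in \eqref{EqKey} shows that $s$ is a solution, so $s$ and its twists lie in
$L'(\bfe)$.

The system \eqref{EqLinear} has rank $n$ over $\QQ(t_1,\ldots,t_n)$, since
$\Delta_0\ne0$. So each $B\in L'(\bfe)$ equals $(f/g)\,s$, with $f$ and $g$
coprime in the unique factorisation domain $R$. If $B$ is integral, then
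$g$ divides every $s_i$ in $R$. As $R$ is a localisation of
$\ZZ[t_1,\ldots,t_n]$, Theorem \ref{ThmCoprime} shows that $g$ is a unit.
Hence
\[ L'(\bfe)\cap R^{n+1}=R\cdot s, \]
and clearing denominators gives $L'(\bfe)=R_\QQ\cdot s$. The twists of $s$
are linearly independent because $s_0\ne0$, so they form bases as claimed.

Finally, the twists of a diagram $B$ are a basis of $R\cdot s$ exactly when
$R\cdot B=R\cdot s$. This means that $B$ is $s$ times a unit of $R$, and
the units of $R$ are the $\pm t^\bfa$.
\end{proof}

\subsection{Diagrams of modules}

It remains to realise $s$, or a multiple of it, by a module. In
characteristic $0$ this is done by \cite{EFW}. For $n=2$ a more general
existence result is \cite[Proposition 3.1]{BF}; we write out explicit
matrices for the one case we need.

\begin{proof}[Proof of Theorem \ref{ThmModules}]
Modules can be twisted, so $L(\bfe)$ is an $R_\QQ$-submodule of
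$R_\QQ\cdot s$. This is the first claim. The substitution
$x_k\mapsto x_k^r$ is finite and flat, so it takes minimal resolutions of
artinian modules to minimal resolutions of artinian modules. For the
second claim it therefore suffices to realise a nonzero multiple of the
diagram $(s_{\alpha(\bfe',i)})_i$. In characteristic $0$ we take
$E(\bfe')$.

Let $n=2$, $\bfe'=(a,b)$ and $N=a+b$. The three Schur polynomials are the
sums of the monomials with exponents
\[ (i,\,b-1-i)_{0\le i<b},\qquad (j,\,N-1-j)_{0\le j<N},\qquad
   (b+l,\,N-1-l)_{0\le l<a}. \]
Choose a finite extension $K$ of $\kk$ containing distinct elements
$z_0,\ldots,z_{N-1}$. Let $F_0,F_1,F_2$ be the free $K[x_1,x_2]$-modules
with generators in these bidegrees. Put
$Q_l(z)=\prod(z-z_m)$, the product over the $a-1$ indices $m$ outside
$[l,l+b]$. Define bigraded maps
$F_0\xleftarrow{\phi}F_1\xleftarrow{\psi}F_2$ by
\begin{align*}
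 \phi_{ij}&=x_1^{j-i}x_2^{a-j+i}\prod_{m\in[i,i+a],\ m\ne j}(z_j-z_m)^{-1}
   &&\text{for } i\le j\le i+a,\\
 \psi_{jl}&=x_1^{b+l-j}x_2^{j-l}\,Q_l(z_j)
   &&\text{for } l\le j\le l+b,
\end{align*}
all other entries being zero. By Lagrange interpolation at
$z_i,\ldots,z_{i+a}$, the scalar in the entry $(\phi\psi)_{il}$ is the
coefficient of $z^a$ in $Q_l$, which is $0$. So we have a complex.

The first and last maximal square submatrices of $\phi$ are triangular, and
their determinants are nonzero scalars times powers of $x_2$ and of $x_1$.
The same holds for $\psi$, with $x_1$ and $x_2$ interchanged. So the ranks
of $\phi$ and $\psi$ are $b$ and $a$, and both ideals of maximal minors
have depth $2$. By the Buchsbaum--Eisenbud criterion \cite{BE}, a complex
$F_0\leftarrow F_1\leftarrow F_2\leftarrow0$ is a resolution if the rank
of $\psi$ is that of $F_2$, the two ranks add up to that of $F_1$, and the
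ideals of minors of these sizes have depth at least $1$ for $\phi$ and $2$
for $\psi$. The cokernel of $\phi$ is killed by the maximal minors, so it
is artinian. Viewed over $S$, the complex is a minimal free resolution
whose diagram is $[K:\kk]$ times the required one.
\end{proof}

\begin{remark}
Two further statements of \cite{Fl} follow at once. By \eqref{EqMinors} and
Theorem \ref{ThmCoprime}, the greatest common divisor of the polynomials
$s_{\alpha(\bfe,i)}$ is $\prod_{k<l}(t_k^r-t_l^r)/(t_k-t_l)$. Also, an
integral pure diagram in $L'(\bfe)$ is $f\cdot s$ with $f\in R$
homogeneous. Its $\ZZ$-graded diagram is therefore the integer
$f(1,\ldots,1)$ times a shift of that of $E(\bfe')^{(r)}$.
\end{remark}

\end{document}
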